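\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ev}{ev}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\bits}{\{0,1\}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Ppoly}{\mathrm{P}/\mathrm{poly}}
\newcommand{\At}{\widetilde A}
\newcommand{\Yes}{\mathrm{Yes}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\Tree}{\mathrm{Tree}}
\numberwithin{equation}{section}
\title{Beating Valiant--Vazirani Without a Collapse:\\
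Exact Relativization Thresholds for Witness Isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Valiant--Vazirani procedure prunes a satisfiable circuit on $n$ variables
to one witness with probability $\Omega(1/n)$. Dell, Kabanets, van Melkebeek,
and Watanabe asked what follows from doing better, and Ben Daniel recently
showed that success $10/\log n$ implies $\NP\subseteq\Ppoly$. We determine
exactly how far relativizing proofs can carry this implication. For
nondecreasing $g(n)\le n^{1/3}$, success $1/g(n)$ implies $\NP\subseteq\Ppoly$
relative to every oracle if and only if some fixed iterate
$g\circ\cdots\circ g$ is eventually at most $\log n$. When success is measured
in the description length $L$, the condition is $g(L)=O(\log L)$. Past either
threshold the implication does not even algebrize; this includes success
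$n^{-\delta}$ for every $\delta>0$. We also construct, for every
$g(n)=n^{1-o(1)}$, an oracle relative to which success $1/g(n)$ is achieved
although the polynomial hierarchy is infinite. So no relativizing argument
derives the optimality of Valiant--Vazirani from noncollapse of the hierarchy.

The thresholds come from two matching recursions. An isolator reduces
satisfiability on $v$ variables to satisfiability on about $g(v^2)$ variables,
at a polynomial cost in size. Conversely, an oracle that hides one point in
every large satisfying set can be removed layer by layer, at the price of
inverting $g$ once per layer. The infinite hierarchy rests on a deterministic
thinning lemma for decision trees over sparse tables.
\end{abstract}

\noindent\textbf{Keywords:} witness isolation; relativization; algebrization;
fractional exponentials; polynomial hierarchy.

\section{Introduction}
\label{sec:intro}
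To prune a circuit $H$ is to replace it by a circuit on the same variables that
accepts only assignments accepted by $H$. The pruning isolates if exactly one
assignment is left. Valiant and Vazirani~\cite{VV86} isolate with probability
$\Omega(1/n)$, where $n$ is the number of variables. Dell, Kabanets, van
Melkebeek, and Watanabe (DKMW)~\cite{DKMW13} proved that efficient isolation
with probability noticeably above $2/3$ implies $\NP\subseteq\Ppoly$, and asked
about the probabilities between $\omega(1/n)$ and $2/3$. Ben
Daniel~\cite{BD26a} reached $10/\log L$, where $L\ge n$ is the description
length. In~\cite{BD26b} he reached $n^{-\delta}$, for every $\delta<1$, for
procedures that output an explicit system of linear equations, and asked whether
this holds for arbitrary output circuits.

The natural end of this line of work would be a theorem that every success
probability $\omega(1/n)$ implies $\NP\subseteq\Ppoly$, or at least collapses the
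polynomial hierarchy. We show that both statements are false relative to an
oracle, and we locate the point at which the first begins to fail. Our positive
results hold relative to every oracle, including the empty one. Our negative
results are oracle constructions, and do not give a better isolator for ordinary
circuits.

\subsection{Where the collapse stops}
Write $g^{(k)}$ for the $k$-fold iterate of $g$. An input is \emph{affine} if its
satisfying set is a nonempty affine subspace over $\F_2$. Multiquadratic
extensions, the objects used in algebrization~\cite{AW09}, are recalled in
Section~\ref{sec:ext}.

\begin{theorem}[The witness-length threshold]
\label{thm:n}
Let $g$ be nondecreasing and integer-valued, with $1\le g(n)\le n^{1/3}$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Suppose that for some $k$ we have $g^{(k)}(n)\le\log n$ for all large $n$.
Then, relative to every oracle, a randomized nonuniform polynomial-size pruning
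transformation with success $1/g(n)$ on affine inputs implies
$\NP\subseteq\Ppoly$.
\item Suppose there is no such $k$. Then there are an oracle $A$ and a
multiquadratic extension $\At$ such that success $1/g(n)$ is achieved on all
satisfiable circuits with $\At$-gates, while
$\UP^A\not\subseteq\mathrm P^{\At}/\mathrm{poly}$.
\end{enumerate}
\end{theorem}

Part (a) applies to the inverses of half-exponential and other
fractional-exponential functions. After rounding and changing finitely many
values, part (b) applies to $g(n)=2^{(\log n)^\varepsilon}$ for every
$0<\varepsilon<1$. It therefore covers success $n^{-\delta}$ for every
$\delta>0$, and an affirmative answer to the question of~\cite{BD26b} would need
a proof that does not algebrize.

\begin{theorem}[The description-length threshold]
\label{thm:L}
Let $g$ be nondecreasing and integer-valued, with $1\le g(L)\le L$. For success
$1/g(L)$ measured in the description length, the assertion of
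Theorem~\ref{thm:n}(a) holds if $g(L)=O(\log L)$, and the assertion of
Theorem~\ref{thm:n}(b) holds otherwise.
\end{theorem}

Thus the constant $10$ of~\cite{BD26a} can be replaced by any positive constant.
The order $1/\log L$, shown there to be the limit of one counting method, is the
limit of all relativizing and algebrizing methods.

\begin{theorem}[Better isolation with an infinite hierarchy]
\label{thm:ph}
Let $g$ be integer-valued, with $1\le g(n)\le n$ and $g(n)=n^{1-o(1)}$. There is
an oracle relative to which the polynomial hierarchy is infinite and success
$1/g(n)$ is achieved on all satisfiable circuits.
\end{theorem}

For example, Valiant--Vazirani can be beaten by a factor $2^{(\log n)^{0.99}}$ in
a world where the hierarchy is infinite. The isolators in all three theorems make
no oracle queries themselves. Each adds to its input at most one $A$-gate and one
system of linear equations, and is uniform polynomial time once the value of $g$
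is supplied.

\paragraph{Proof overview.}
For the collapse, we compile $2d$ instances on $v$ variables into a circuit whose
witnesses form a hidden subcube of $\bits^d$. Halving the subcube loses an
isolated witness half of the time. If success is at least $4/d$, a hybrid over
the dimension therefore distinguishes satisfiable from unsatisfiable instances.
The distinguisher solves one satisfiability problem on $d$ variables, so we can
recurse. Each round raises the size to a constant power, and polynomial size
allows only constantly many rounds. This is where the iterates of $g$ enter.

For the converse, the oracle marks a random witness of every circuit that has
more than $2^{\tau}$ witnesses, where $\tau$ is about $g(n)$. Hashing handles the
other circuits. Queries about marks are padded, so a polynomial-size circuit sees
only constantly many layers of them. An algorithm with $Q$ queries rarely finds a
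mark when $2^\tau$ is much larger than $Q$, and we can afford to guess where it
does. In the remaining cases $n$ is at most about $g^{-1}(\log Q)$, and we
simulate the oracle by exhaustive search. Removing all layers leaves an algorithm
that predicts random bits.

For Theorem~\ref{thm:ph}, the hardness of the hierarchy is stored in a table with
few ones, each at a secret position. A witness of a circuit may reveal many of
these ones. We show that all of them can be recovered from a short list of
``surprising'' ones, because each surprise eliminates most candidate witnesses.
Keeping at most one witness for each list leaves fewer scales for hashing to
guess.

\paragraph{What remains.}
The theorems do not exclude a collapse proof that uses a nonalgebrizing property
of ordinary circuits, or an optimality proof from a stronger hardness assumption.
We prove Theorem~\ref{thm:ph} only for ordinary oracles, not for their
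extensions. The two length conventions have different thresholds because a
guarantee in terms of $n$ also applies to large circuits with very few variables,
which the recursion exploits.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and two tools.
Section~\ref{sec:collapse} proves the collapse halves of Theorems~\ref{thm:n}
and~\ref{thm:L}, and Section~\ref{sec:marks} proves the matching oracle halves.
Section~\ref{sec:thin} proves Theorem~\ref{thm:ph}. Section~\ref{sec:related}
discusses earlier work and the origin of the techniques.

\section{Preliminaries}
\label{sec:prelim}
Logarithms are binary.

\subsection{Oracle circuits and pruning}
Circuits have Boolean gates of bounded fan-in and oracle gates. We write $|H|$
for the description length of $H$, $n(H)$ for its number of variables, and
$\Sol(H)$ for its satisfying set. The number of variables, the number of gates,
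and the length of every oracle query are at most $|H|$. Descriptions can be
padded. Relative to any oracle, satisfiability of these circuits is
$\NP$-complete.

\begin{definition}[Pruning and success]
A \emph{pruning transformation} $\I$ is a polynomial-size family of randomized
oracle circuits. On every description $H$ and every seed, it outputs a circuit
$\I(H)$ on the same variables with $\Sol(\I(H))\subseteq\Sol(H)$. Its
\emph{success} on $H$ is $\Pr[|\Sol(\I(H))|=1]$.

It has success $1/g(n)$ on a class of inputs if this bound holds for every input
of the class with $n$ variables, for all large $n$ and all description lengths.
Success $1/g(L)$ means that the bound holds for every input of the class with
length $L$, for all large $L$.
\end{definition}

This is the model of~\cite{DKMW13,BD26a}, with oracle gates added. For $|H|=L$
and $x\in\bits^{n(H)}$, let $\langle H,x\rangle$ be the string $Hx$ padded with
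zeros to length $2L^2$. It determines $H$ and $x$, and it is longer than every
query that $H$ can make.

\subsection{Hashing with a size bound}
\begin{lemma}[\cite{VV86}]
\label{lem:hash}
Given $n$ and an integer $\tau\ge0$, one can sample in time polynomial in
$n+\tau$ a system of linear equations over $\F_2$ with the following property.
For every $S\subseteq\bits^n$ with $1\le|S|\le2^\tau$, exactly one member of $S$
solves the system with probability at least $1/(12(\tau+1))$.
\end{lemma}
\begin{proof}
Let $T<2(\tau+1)$ be the least power of two that is at least $\tau+1$. Choose $i$
uniformly from $\{1,\ldots,T\}$, and choose $i$ uniform affine equations. When
$i=\lceil\log|S|\rceil+1$, the expected number $\mu$ of solutions in $S$ lies in
$(1/4,1/2]$. By pairwise independence there is then exactly one with probability
at least $\mu-\mu^2\ge3/16$. Finally, $3/(16T)\ge1/(12(\tau+1))$.
\end{proof}

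\subsection{Random multiquadratic extensions}
\label{sec:ext}
A \emph{multiquadratic extension} $\At$ of an oracle $A$ specifies, for every
length $\lambda$ and finite field $K$, a polynomial in $\lambda$ variables over
$K$. This polynomial has degree at most two in each variable and agrees with $A$
on $\bits^\lambda$. A query names $K$, a point of $K^\lambda$, and one bit of the
value. Such a query has at least $\lambda$ bits, and we say that it
\emph{concerns length} $\lambda$.

Thus $\At$ is itself an oracle, from which $A$ can be read.
Theorem~\ref{thm:n}(b) gives the extension to the input circuits and to the
circuits deciding the language, and withholds it from the isolator and from the
$\UP$ verifier. Every other way of distributing it gives a weaker statement.

The next lemma is the simulation form of the polynomial lemma of Aaronson and
Wigderson~\cite[Section~4]{AW09}.

\begin{lemma}[Extension queries are no stronger]
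\label{lem:ext}
Let $f:\bits^\lambda\to\bits$, and let $P$ be a uniformly random multiquadratic
polynomial over $K$ extending $f$. Any $q$ adaptive queries to $P$ can be
answered, with exactly the right joint distribution, by a randomized procedure
that makes at most $q$ queries to $f$.
\end{lemma}
\begin{proof}
Regard evaluation at $y$ as a linear functional $\ev_y$ on multiquadratic
polynomials. Let $y_1,y_2,\ldots$ be the queries and let $\Lambda_i$ be the span
of $\ev_{y_1},\ldots,\ev_{y_i}$. Let $Z_i$ be the set of $z\in\bits^\lambda$ that
have $c_z\ne0$ in some combination $\sum_{z\in\bits^\lambda}c_z\ev_z$ belonging
to $\Lambda_i$.

If $\ev_{y_i}$ is outside the span of $\Lambda_{i-1}$ and the Boolean
evaluations, then $P(y_i)$ is uniform given $f$ and the earlier answers.
Otherwise it is a known linear combination of earlier answers and values of $f$
on $Z_i$. The sets $Z_i$ increase, so it suffices to show $|Z_i|\le i$.

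Let $\delta_z$ be the multilinear indicator of the Boolean point $z$. Choose a
set $Z$ of at most $i$ Boolean points whose vectors
$(\delta_z(y_1),\ldots,\delta_z(y_i))$ span all such vectors. For $z\notin Z$,
some polynomial $p=\delta_z-\sum_{z'\in Z}\alpha_{z'}\delta_{z'}$ vanishes at
$y_1,\ldots,y_i$. Then $p\delta_z$ is multiquadratic, vanishes at these points,
and is the indicator of $z$ on the cube. Applying to it any combination
$\sum_{z'}c_{z'}\ev_{z'}\in\Lambda_i$ gives $c_z=0$. Hence $Z_i\subseteq Z$.
\end{proof}

\section{Subcube gadgets and variable reduction}
\label{sec:collapse}
Fix any oracle and a pruning transformation $\I$. Let $C(v,s)$ be the least size
of an oracle circuit that receives a length-$s$ description and decides its
satisfiability whenever it has at most $v$ variables. Exhaustive search gives
$C(v,s)\le2^vs^{O(1)}$.

\subsection{The gadget and its testers}
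Fix $v$ and a length $\ell$. Among length-$\ell$ circuits on exactly $v$
variables, let $\Yes$ consist of those with one witness and $\No$ of those with
none.

\begin{definition}[Subcube gadget]
For a pool $(E_{i,b})$ of such circuits, indexed by $1\le i\le d$ and
$b\in\bits$, put
\[
 H(t,x_1,\ldots,x_d)=\bigwedge_{i=1}^dE_{i,t_i}(x_i),
 \qquad t\in\bits^d,\quad x_i\in\bits^v.
\]
All pools are padded to one description length, polynomial in $\ell+d$.
\end{definition}

The gadget has $d(v+1)$ variables. Suppose every pair $(E_{i,0},E_{i,1})$
contains a member of $\Yes$. Then the tags $t$ that extend to witnesses form a
subcube. Each has one extension, in which $x_i$ is an affine function of $t_i$.
So $H$ is an affine input.

A \emph{tester} is specified by a coordinate $k$, a bit $\beta$, a seed for $\I$,
and all pool members except $E_{k,1-\beta}$. The member $E_{k,\beta}$ lies in
$\Yes$, and the witnesses of all specified $\Yes$ members are included. On input
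$E$, the tester puts $E$ in the empty position and accepts if $\I(H)$ has a
witness with $t_k=\beta$.

By pruning, only witnesses of $H$ need to be considered. Those with $t_k=\beta$
do not involve $E$, and the tester can compute each of them from its tag. Thus a
tester is a polynomial-size circuit with one satisfiability query, about a
circuit on at most $d$ variables.

\begin{lemma}[A hybrid over the dimension]
\label{lem:hybrid}
Suppose $\I$ has success at least $4/d$ on every affine gadget. For all
distributions $\mu$ on $\Yes$ and $\nu$ on $\No$, some tester $T$ satisfies
$\mathbb E_\nu T-\mathbb E_\mu T\ge1/d$.
\end{lemma}
\begin{proof}
For $0\le k\le d$, define a distribution $\mathcal D_k$ on pools, with all
choices independent. In a pair $i\le k$, draw both members from $\mu$. In a pair
$i>k$, draw one member from $\mu$ and one from $\nu$, in random order.

Under $\mathcal D_k$, let $a_k$ be the probability that $\I(H)$ is satisfiable.
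For $k\ge1$, let $a'_k$ be the probability that it has a witness with
$t_k=\beta$, where $\beta$ is an independent fair bit. A unique witness fails
this condition half of the time, so $a'_k\le a_k-2/d$. Therefore
\[
 \sum_{k=1}^d(a_{k-1}-a'_k)\ge a_0-a_d+2\ge1,
\]
and some $k$ has $a_{k-1}-a'_k\ge1/d$.

Draw a tester with this $k$, a fair bit $\beta$, a uniform seed, $E_{k,\beta}$
from $\mu$, and the other pairs as in $\mathcal D_k$. If its input is drawn from
$\nu$, the pool has law $\mathcal D_{k-1}$ and every witness has $t_k=\beta$. The
acceptance probability is then $a_{k-1}$. If its input is drawn from $\mu$, the
pool has law $\mathcal D_k$ and is independent of $\beta$. The acceptance
probability is then $a'_k$. Averaging fixes a tester with the required gap.
\end{proof}

\subsection{Recursion on the number of variables}
\begin{lemma}[Variable reduction]
\label{lem:reduce}
There is an integer $c$, depending only on $\I$, with the following property. For
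$s\ge2$ and $1\le d,v\le s$ there is a length $L$ with $s\le L\le s^c$ such that,
if $\I$ has success at least $4/d$ on all affine inputs of length $L$ with
$d(v+1)$ variables, then
\[
 C(v,s)\le s^c\,C(d,s^c).
\]
\end{lemma}
\begin{proof}
Add variables forced to zero so that the input has exactly $v$ variables. By
Lemma~\ref{lem:hash} and a union bound over the $2^s$ descriptions, there is a
fixed list of $O(s^2)$ linear systems such that every satisfiable input is
isolated by one of them. Conjoin each system to the input and pad to a common
length $\ell=s^{O(1)}$, with $\ell\ge s$. It now suffices to separate $\Yes$ from
$\No$ and take the OR of the answers. Let $L$ be the length of the corresponding
gadgets.

Consider the finite game in which one player chooses a tester $T$, the other
chooses $(E,E')\in\Yes\times\No$, and the payoff is $T(E')-T(E)$. By
Lemma~\ref{lem:hybrid} and the minimax theorem, some distribution on testers has
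expected payoff at least $1/d$ against every pair. By Hoeffding's inequality and
a union bound, some list of $O(d^2\ell)$ testers approximates its acceptance
probability within $1/(3d)$ on every length-$\ell$ description. A threshold on
the number of accepting testers separates $\Yes$ from $\No$.

The resulting circuit has size $s^{O(1)}$ and makes $s^{O(1)}$ satisfiability
queries, each with at most $d$ variables and length $s^{O(1)}$. Choose $c$ large
enough and pad the queries to length $s^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}(a)]
Put $G(v)=4g(2v^2)$. Choose $v_0$ so that the success guarantee holds for
$n\ge v_0$, and so that all $v\ge v_0$ satisfy
\[
 G(v)\le v^{0.7}\le v/4,\qquad 2v^{0.98}\le v.
\]
For $v\ge v_0$, Lemma~\ref{lem:reduce} applies with $d=G(v)$, because
$v_0\le d(v+1)\le2v^2$ and $g$ is nondecreasing. Starting from $v=s$, apply it
repeatedly, stopping if the number of variables falls below $v_0$.

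Four consecutive applications take $v$ to at most $g(v)$. Indeed, two give at
most $v^{0.49}$, the third gives at most $4g(2v^{0.98})\le4g(v)$, and the fourth
divides by at least four. After at most $4k$ applications, the number of
variables is therefore at most $\max\{v_0,g^{(k)}(s)\}=O(\log s)$. The lengths
and the accumulated factors are polynomial in $s$. Exhaustive search finishes the
computation, so $C(s,s)=s^{O(1)}$.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:L}]
Suppose $g(L)\le a\log L$ for large $L$. For large $s$, apply
Lemma~\ref{lem:reduce} once, with $v=s$ and $d=\lceil4ac\log s\rceil$. Its
hypothesis holds because $L\le s^c$, and $C(d,s^c)$ is polynomial in $s$.
\end{proof}

\section{Marked witnesses and the limit of the collapse}
\label{sec:marks}
Fix an unbounded nondecreasing $g$. Write $g(H)$ for $g(n(H))$ or $g(|H|)$,
according to the length convention, and put
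\[
 \tau(H)=\max\{0,\lfloor g(H)/24\rfloor-1\}>g(H)/24-2.
\]

\subsection{The oracle and its isolator}
We draw $A$ and $\At$ at random, in order of increasing length.
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item For every string $y$, choose a fair bit $b_y$ and a uniform
$w_y\in\bits^{|y|}$. Put the string $0yw_y$ in $A$ exactly when $b_y=1$. This
string has length $2|y|+1$.
\item For every circuit $H$ with $\At$-gates such that
$|\Sol(H)|>2^{\tau(H)}$, choose a uniform $x_H\in\Sol(H)$. Put
$\langle H,x_H\rangle$ in $A$, and call $x_H$ the \emph{mark} of $H$.
\item No other string is in $A$. Once $A$ is fixed at a length, choose a uniform
multiquadratic extension at that length over every finite field.
\end{enumerate}
Every choice uses fresh randomness. Step (2) is well defined because $H$ only
makes queries that concern lengths at most $|H|<2|H|^2$. The language
$B=\{y:b_y=1\}$ belongs to $\UP^A$.

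\begin{lemma}[The isolator]
\label{lem:isolator}
For every outcome of the construction, there is a pruning transformation with
success at least $1/g(H)$ on every satisfiable $H$ with $g(H)\ge24$.
\end{lemma}
\begin{proof}
With probability $1/2$, output $H(x)\wedge A(\langle H,x\rangle)$. Otherwise
conjoin to $H$ a system from Lemma~\ref{lem:hash} with parameter $\tau(H)$. If
$H$ has a mark, the first branch always isolates. If it has none, the second
branch isolates with probability at least $1/(12(\tau(H)+1))$. In both cases the
success is at least $1/(24(\tau(H)+1))\ge1/g(H)$.
\end{proof}

\subsection{Layers and guessers}
Fix an input length $N\ge6$. \emph{Layer $0$} is the length $2N+1$. For $j\ge1$,
\emph{layer $j$} consists of the lengths $2L^2$ with
\[
 N^{2^{j-1}}<L\le N^{2^j},
\]
and we also say that a circuit with such a description length $L$ belongs to
layer $j$. The data of $A$ and $\At$ at all other lengths are \emph{free}.

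Free data do not depend on any layer. Indeed, the only free marks belong to
circuits of length at most $N$, and these circuits see only free data. A circuit
in layer $j$ sees only free data and layers below $j$, since $2L'^2\le N^{2^j}$
implies $L'\le N^{2^{j-1}}$. Given the free data and the lower layers, the marks
in layer $j$ are therefore independent and uniform in their satisfying sets.

Fix $J\le2^N$, and let $\mathbf b\in\bits^J$ list the bits $b_y$ for the first
$J$ strings of length $N$. A \emph{$(j,Q)$-guesser} is a randomized procedure of
unlimited computational power that knows the free data and makes at most $Q$
queries to $\At$, all concerning layers $0,\ldots,j$. It \emph{wins} if it
outputs $\mathbf b$. The winning probability is over the oracle and the guesser's
coins.

\begin{lemma}[Removing one layer]
\label{lem:layer}
Let $u\ge1$ and $1\le Q\le2^{N/2}$ be integers, and suppose a $(j,Q)$-guesser
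wins with probability at least $2^{-u}$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Let $j\ge1$. Call a circuit $H$ in layer $j$ \emph{narrow} if
$2^{\tau(H)}<4Q$. Suppose $Q'\ge Q$, and $Q'\ge Q\,|H|\,2^{n(H)}$ for every
narrow $H$. Then some $(j-1,Q')$-guesser wins with probability at least
$2^{-uN}$.
\item If $j=0$, some guesser that makes no queries wins with probability at least
$2^{-uN}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We modify the guesser in three steps.

\emph{Extension queries.} Apply Lemma~\ref{lem:ext} to each length in layer $j$
and each field. The random extensions in this layer affect nothing else that the
guesser can see, and do not affect $\mathbf b$. So we may assume that all queries
in layer $j$ are Boolean queries to $A$, without changing the winning probability
or increasing the number of queries. We may also discard queries whose answers
are already known: strings not of the form $\langle H,x\rangle$, repeated
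queries, and queries about a circuit whose mark has been found.

\emph{Narrow circuits.} At the first query about a narrow $H$, compute $\Sol(H)$
using at most $|H|\,2^{n(H)}$ queries to lower layers. If $H$ should have a mark,
draw one with private coins. Answer all queries about $H$ accordingly. This
simulation is exact, and the total number of queries to lower layers is at most
$Q'$.

\emph{The other circuits.} At most $Q$ queries in layer $j$ remain. Call one a
\emph{hit} if its answer is $1$. Condition on the free data, the lower layers,
the coins, and the previous answers. The circuit named in the next query either
has no mark, or has a mark that is uniform among more than $4Q-Q$ untried
witnesses. So that query is a hit with conditional probability at most $1/(3Q)$.
The probability of more than $u$ hits is thus at most
\[
 \binom Q{u+1}(3Q)^{-(u+1)}\le2^{-(u+1)}.
\]
With probability at least $2^{-(u+1)}$, the guesser wins and has at most $u$
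hits.

The new guesser chooses a uniformly random subset of $\{1,\ldots,Q\}$ of size at
most $u$. It answers the $i$th remaining query by $1$ if $i$ is in this subset
and by $0$ otherwise, and it halts if it would exceed its query bound. There are
at most $(Q+1)^u$ subsets, and the choice is independent of everything else. When
the subset is the true set of hits, the new guesser gives the same output as the
old one. It therefore wins with probability at least
\[
 2^{-(u+1)}(Q+1)^{-u}\ge2^{-u(N/2+3)}\ge2^{-uN}.
\]

(b) Use the first and third steps, now for queries of the form $0yw$, and
condition on all bits $b_y$. If $b_y=0$, no query about $y$ is a hit. If $b_y=1$,
then until it is found, $w_y$ is uniform among at least $2^N-Q\ge3Q$ untried
strings. The same calculation applies.
\end{proof}

\begin{proposition}[Hardness from query budgets]
\label{prop:budget}
Let $N\ge6$ and $r\ge1$, and put $M=N^{2^r}$ and $J=MN^{r+2}$. Suppose the
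integers
\[
 JM\le Q_r\le\cdots\le Q_0\le2^{N/2}
\]
satisfy $Q_{j-1}\ge Q_jM2^{n(H)}$ whenever $1\le j\le r$, $N<|H|\le M$, and
$2^{\tau(H)}<4Q_j$. Then, with probability greater than $1/2$, no circuit with
$\At$-gates and description length at most $M$ decides $B$ on $\bits^N$.
\end{proposition}
\begin{proof}
Suppose such a circuit exists with probability at least $1/2$. Choose one of the
fewer than $2^{M+1}$ descriptions at random and run it on the first $J$ inputs.
This is an $(r,Q_r)$-guesser that wins with probability at least $2^{-(M+2)}$.

Apply Lemma~\ref{lem:layer} to layers $r,\ldots,0$ in turn. We obtain a guesser
with no queries that wins with probability at least
$2^{-(M+2)N^{r+1}}>2^{-J}$. But its output is independent of the uniform string
$\mathbf b$, so it wins with probability at most $2^{-J}$.
\end{proof}

\subsection{The thresholds}
Suppose that, for each fixed $r$, the budgets of Proposition~\ref{prop:budget}
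exist for infinitely many $N$. Let $\mathcal E_{r,N_0}$ be the event that $B$ has
circuits of description length at most $N^{2^r}$ at every length $N\ge N_0$. Each
of these events has probability at most $1/2$. They increase with $r$ and $N_0$,
so their union has probability at most $1/2$. Every outcome outside the union has
$B\notin\mathrm P^{\At}/\mathrm{poly}$.

In both theorems the noncollapse case has unbounded $g$, so
Lemma~\ref{lem:isolator} supplies the isolator. It remains to supply the budgets.
For fixed $r$, note that $\log(JM)=O(\log N)$.

\begin{proof}[Proof of the second half of Theorem~\ref{thm:L}]
Set every $Q_j$ equal to $JM$. Since $g(N)/\log N$ is unbounded, infinitely many
$N$ satisfy $g(N)/24-2\ge\log(4JM)$. For these $N$, monotonicity gives
$2^{\tau(H)}\ge4JM$ whenever $|H|>N$. The condition on $Q_{j-1}$ is then vacuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}(b)]
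Put $e_i=g^{(i)}(N)$, with $e_0=N$. Then $e_{i+1}^3\le e_i$. We claim that the
budgets $Q_j=2^{e_{3j+1}}$ work whenever $N\ge6$ and
\begin{equation}
 e_{3r+1}\ge\log(JM).
 \label{eq:enough}
\end{equation}
This inequality gives $Q_r\ge JM$ and $e_{3r+1}\ge7$. Also
$Q_0\le2^{N^{1/3}}\le2^{N/2}$.

Let $1\le j\le r$ and suppose $2^{\tau(H)}<4Q_j$. Then
\[
 g(n(H))<24(e_{3j+1}+4)\le e_{3j+1}^3\le e_{3j}=g(e_{3j-1}),
\]
so $n(H)<e_{3j-1}$ by monotonicity. Consequently
\[
 \log\bigl(Q_jM2^{n(H)}\bigr)\le3e_{3j-1}\le e_{3j-2}=\log Q_{j-1},
\]
which proves the claim.

By hypothesis, for each fixed $r$ there are infinitely many $N$ with
$e_{3r+2}>\log N$. For these, $e_{3r+1}>(\log N)^3$, and \eqref{eq:enough} holds
once $N$ is large.
\end{proof}

The same two recursions show what replaces polynomial size past the threshold.

\begin{corollary}[A quasipolynomial bound, sharp in form]
\label{cor:quasi}
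Fix $0<\delta<1/3$. Relative to every oracle, success $n^{-\delta}$ on affine
inputs gives every $\NP$ language circuits of size $2^{(\log N)^{O(1)}}$. For
some $\gamma>0$, there is an oracle relative to which success $n^{-\delta}$ is
achieved and some $\UP$ language has no circuits of size
$2^{(\log N)^{1+\gamma}}$.
\end{corollary}
\begin{proof}
For the upper bound, run the recursion of Section~\ref{sec:collapse} with
$g(n)=\lfloor n^{1/3}\rfloor$. It stops after $O(\log\log s)$ applications, so
the final size is $s^{c^{O(\log\log s)}}=2^{(\log s)^{O(1)}}$.

For the lower bound, take $g(n)=\lfloor n^\delta\rfloor$, which is at least
$n^{\delta/2}$ for large $n$. Put $\theta=1/(8\log(2/\delta))$ and
$r=\lfloor\theta\log\log N\rfloor$. For large $N$,
\[
 e_{3r+1}\ge N^{(\delta/2)^{3r+1}}\ge2^{(\delta/2)(\log N)^{5/8}},
\]
whereas $\log(JM)$ is polylogarithmic in $N$. So \eqref{eq:enough} holds at every
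large $N$, with $\log M\ge\frac12(\log N)^{1+\theta}$. The increasing-union
argument above, over $N_0$ alone, gives the claim for any $\gamma<\theta$.
\end{proof}

\section{Thinning and an infinite hierarchy}
\label{sec:thin}
We now construct an oracle that deterministically discards witnesses, always
keeps at least one, and reveals too little to help a machine in the polynomial
hierarchy.

\subsection{Thinning over sparse tables}
Let a finite ordered set of positions be partitioned into $m\ge1$ blocks. A
Boolean table on these positions is \emph{legal} if it has at most one $1$ in
each block.

\begin{lemma}[Deterministic thinning]
\label{lem:thin}
Let $(T_x)_{x\in\bits^n}$ be decision trees of depth at most $D$ over such
tables, and let $R\ge2$ be an integer. There are decision trees $(T'_x)$ of depth
at most $4mRD$ with the following property. For every legal table $X$, the sets
\[
 S=\{x:T_x(X)=1\},\qquad S'=\{x:T'_x(X)=1\}
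\]
satisfy $S'\subseteq S$ and $|S'|\le(m+1)^{\lfloor n/\log R\rfloor}$, and $S'$
contains the lexicographically first member of $S$ if $S$ is nonempty.
\end{lemma}
\begin{proof}
Let $O$ be the set of ones of $X$. For $P\subseteq O$, the \emph{$P$-run} of
$T_z$ is its run on the table whose ones are exactly $P$. Let $V(z,P)$ be the set
of positions that this run queries. Computing it requires no access to $X$. The
$P$-run agrees with the true run up to and including the first query in
$O\setminus P$, and agrees entirely if there is no such query.

The tree $T'_x$ first runs $T_x$ on $X$ and rejects if $T_x$ does. Otherwise let
$O_x$ be the set of ones met by this run. Two phases follow.

\emph{First phase.} Start with $Z=\bits^n$ and $P=\emptyset$, and repeat the
following steps.
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item Call a position \emph{heavy} if it lies in $V(z,P)$ for at least $|Z|/R$
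strings $z\in Z$. Query all heavy positions, of which there are at most $RD$. If
one belongs to $O\setminus P$, add the first such position to $P$ and return to
the start of the loop.
\item Otherwise, if $O_x\subseteq P$, end the phase.
\item Otherwise let $u$ be the first position of $O_x\setminus P$ on the true run
of $T_x$. Replace $Z$ by $\{z\in Z:u\in V(z,P)\}$, then add $u$ to $P$, and
\emph{record} the block of $u$.
\end{enumerate}
Every iteration but the last adds a one to $P$, so there are at most $m+1$
iterations. In step (3) we have $u\in V(x,P)$, so $x$ stays in $Z$. Also $u$ is
not heavy, since step (1) found no new one. Hence step (3) divides $|Z|$ by more
than $R$, and it occurs at most $\rho=\lfloor n/\log R\rfloor$ times.

For fixed $X$, the sequence of recorded blocks determines the final set $P$. To
see this, replay the loop. Step (1) does not depend on $x$. If it finds nothing
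and the record is exhausted, the phase ends. If the record is not exhausted, $u$
is the unique one in the next recorded block. As $x$ ranges over $S$, there are
thus at most $\sum_{i\le\rho}m^i\le(m+1)^\rho$ final sets.

\emph{Second phase.} Let $z$ be the lexicographically first string in $\bits^n$
whose $P$-run accepts. Since $O_x\subseteq P\subseteq O$, the string $x$
qualifies, so $z$ exists and $z\le x$. Query $V(z,P)$. If it contains a position
of $O\setminus P$, add the first one to $P$ and repeat. Otherwise the $P$-run of
$T_z$ is its true run, so $z\in S$, and we set $F(x)=z$. This phase also has at
most $m+1$ iterations.

The tree $T'_x$ accepts exactly when $F(x)=x$. For fixed $X$, the value $F(x)$
depends only on the set $P$ left by the first phase. So $F$ has at most
$(m+1)^\rho$ values, and at most that many fixed points. Since $F(x)\in S$ and
$F(x)\le x$, the first member of $S$ is a fixed point. The number of queries is
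at most $D+(m+1)RD+(m+1)D\le4mRD$. On illegal tables, cut the computation off at
this depth.
\end{proof}

\subsection{Hiding the positions}
Take the positions to be $\{1,\ldots,m\}\times\bits^\ell$, with one block for
each first coordinate. For $w=(w_1,\ldots,w_m)\in(\bits^\ell)^m$ and
$b\in\bits^m$, let $X^{w,b}$ have value $b_a$ at $(a,w_a)$ and value zero
elsewhere. This table is legal.

\begin{lemma}[Deep trees become shallow]
\label{lem:shallow}
Let $\ell\ge8$ and $h\ge1$. Given at most $2^h$ decision trees of depth at most
$2^{\ell/2}$, there is a choice of $w$ such that, for each given tree $T$, the
function $b\mapsto T(X^{w,b})$ has a decision tree of depth less than $h$.
\end{lemma}
\begin{proof}
For fixed $w$, simulate $T$, and query $b_a$ when $T$ first asks for $(a,w_a)$.
Call this a \emph{touch}. Now choose $w$ uniformly. Fix $T$ and
$\sigma\in\bits^h$, and run $T$ until its $h$th touch, if any. Answer the $i$th
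touch by $\sigma_i$, repeated queries consistently, and all other queries by
zero.

Put $q=2^{\ell/2}$. Given the past, each query is a touch with probability at
most $1/(2^\ell-q)$. So $h$ touches occur with probability at most
$(q/(2^\ell-q))^h\le8^{-h}$. A union bound over $T$ and $\sigma$ gives at most
$2^{-h}<1$. Fix $w$ outside all these events. If some $b$ caused $h$ touches in
some tree, the first $h$ answers would give a string $\sigma$ for which the event
occurs.
\end{proof}

\subsection{The oracle}
Let $\Tree_{d,f}$ be the read-once formula with $d$ alternating levels of OR and
AND gates, each of fan-in $f$. We use the depth hierarchy theorem of
Yao~\cite{Yao85} and H\aa stad~\cite{Has86} in the following form.
\begin{quote}
For every $d\ge2$ there is $\gamma_d>0$ such that, for all large $f$, every
depth-$d$ circuit of unbounded-fan-in AND and OR gates over literals that
computes $\Tree_{d+1,f}$ has size at least $2^{f^{\gamma_d}}$.
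\end{quote}
H\aa stad's statement uses unequal fan-ins. Up to duality, his formula is a
restriction of $\Tree_{d+1,f}$, so this form follows.

\begin{proof}[Proof of Theorem~\ref{thm:ph}]
Encode a pair $(a,w)$, with $a$ an integer and $w$ a string, by a string $[a,w]$
of odd length at least $|w|$, with polynomial-time encoding and decoding. The
oracle contains only strings of the forms $[a,w]$ and $\langle H,x\rangle$.

For $k\ge1$, define a language $B_k$ as follows. Read an input $z$ as the binary
expansion of a number $f$, allowing leading zeros. Accept if $f\ge2$ and
$\Tree_{k+3,f}$ is true when its $a$th leaf has the truth value of
\[
 \exists w\in\bits^{|z|}\quad[a,w]\in A.
\]
Then $B_k\in\PH^A$ for every $A$. We arrange that $B_k\notin\Sigma_k^{p,A}$ for
all $k$.

\emph{Stages.} Enumerate all $\Sigma_k$ oracle predicates, for all $k$. Each
consists of $k$ quantifier blocks followed by a deterministic oracle computation.
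For an associated integer $c\ge1$, both the total quantified length and the
running time are at most $|z|^c$. Stage $i$ defeats the $i$th predicate.

Choose an integer $e>c$ with $e\gamma_{k+2}>c$, and put $\kappa=e(k+3)$. Then
choose $\ell$ larger than the value of $m$ at the preceding stage, and large
enough for the estimates below. These estimates depend only on $k,c,e$, and $g$.
Set
\[
 f=\ell^e,\qquad m=f^{k+3}=\ell^\kappa,\qquad R=2^{\lceil\sqrt\ell\rceil}.
\]
The stage will choose a legal table $X$ on $\{1,\ldots,m\}\times\bits^\ell$, and
put $[a,w]$ in $A$ exactly when $X(a,w)=1$. No other strings $[a,w]$ are added.
Call the description lengths $\ell\le L<m$ \emph{active} for this stage. These
intervals are disjoint for different stages.

\emph{The strings $\langle H,x\rangle$.} If $|H|$ is active for no stage, put
$\langle H,x\rangle$ in $A$ exactly when $x$ is the lexicographically first
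witness of $H$. For $|H|<\ell$, these answers are fixed by earlier stages.

For active lengths we proceed by induction on $|H|$, representing every answer as
a decision tree over the still unspecified table $X$. Each oracle gate of $H$ has
a fixed answer, reads one entry of $X$, or asks about a circuit of active length
at most $\sqrt{|H|}$. Later stages are out of its reach. Thus each value $H(x)$
is computed by a decision tree $T_x$. Apply Lemma~\ref{lem:thin} to this family,
and let $T'_x$ decide whether $\langle H,x\rangle\in A$.

If $q(L)$ is the largest depth of these trees for $|H|\le L<m$, then
\[
 q(L)\le4m^2R\max\{1,q(\sqrt L)\},\qquad q(L)=0\quad(L<\ell).
\]
The recursion ends within $\log\kappa+1$ steps. Hence
$q(L)\le(4m^2R)^{\log\kappa+1}=2^{O(\sqrt\ell)}$, with a constant depending only
on $\kappa$.

\emph{Diagonalization.} Let $z$ be the $\ell$-bit expansion of $f$. The predicate
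on input $z$ makes queries of length at most $\ell^c<m$, so later stages cannot
affect it. For each value of its quantified strings, its deterministic part is a
decision tree over $X$ of depth at most
$\ell^c2^{O(\sqrt\ell)}\le2^{\ell/2}$. There are at most $2^{\ell^c}$ such trees.

Fix $w$ by Lemma~\ref{lem:shallow}, with $h=\ell^c$. Write each resulting shallow
tree as a DNF in $b$, and write the quantifiers as AND and OR gates. On the table
$X^{w,b}$, the predicate is then computed by a circuit in $b$ of depth $k+2$ and
size $2^{O(\ell^c)}$. This is less than $2^{f^{\gamma_{k+2}}}$ for large $\ell$.
So the circuit differs from $\Tree_{k+3,f}$ at some $b$. Set $X=X^{w,b}$. Since
$z\in B_k$ exactly when $\Tree_{k+3,f}(b)=1$, the predicate errs on $z$. After
all stages, $\PH^A\ne\Sigma_k^{p,A}$ for every $k$.

\emph{Isolation.} Let $H$ be satisfiable and have $n$ variables, and put
\[
 H'(x)=H(x)\wedge A(\langle H,x\rangle).
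\]
This circuit is satisfiable. It has exactly one witness if $|H|$ is not active.
The same holds, by Lemma~\ref{lem:thin}, if $|H|$ is active and $n<\sqrt\ell$.

In the remaining case $\sqrt\ell\le n<\ell^\kappa$, and for large $\ell$ the
lemma gives
\[
 \log|\Sol(H')|\le\frac{n\log(m+1)}{\sqrt\ell}
 \le\frac n{\ell^{1/3}}\le n^{1-1/(3\kappa)}\le\frac{g(n)}{12}-2.
\]
The last inequality holds for all $n\ge\sqrt\ell$ once $\ell$ is large, because
$\kappa$ is fixed before $\ell$ and $g(n)=n^{1-o(1)}$.

Whenever $g(n)\ge12$, we therefore have $1\le|\Sol(H')|\le2^\tau$ for
$\tau=\lfloor g(n)/12\rfloor-1$. Conjoining a system from Lemma~\ref{lem:hash} to
$H'$ isolates with probability at least $1/(12(\tau+1))\ge1/g(n)$.
\end{proof}

\section{Relation to DKMW, explicit isolation, and oracle constructions}
\label{sec:related}
Besides their collapse theorem, DKMW~\cite{DKMW13} prove an unconditional
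$O(1/n)$ bound for a class of black-box isolation procedures. Our isolators fall
outside that class, because they write the description of the input into an
oracle gate of the output.

The closest work is~\cite{BD26a}. Section~\ref{sec:collapse} takes from it the
idea of indexing witnesses by tags, and the observation that halving a region
loses an isolated point with probability $1/2$. That paper tests pools with one
unsatisfiable member and enumerates a region. Our pools have many unsatisfiable
members, and the region is searched recursively. The conversion of distinguishers
into circuits by the minimax theorem is standard; see~\cite{Imp95}. Paturi and
Pudl\'ak~\cite{PP10} use a related recursion, in which circuit size is traded for
the number of variables. Fractional exponentials arise from bounded iteration
also in the circuit lower bounds of Miltersen, Vinodchandran, and
Watanabe~\cite{MVW99}.

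In~\cite{BD26b}, the output is an explicit linear system, so its intersection
with a known affine region can be examined by Gaussian elimination. That test
needs no recursion. Theorem~\ref{thm:n}(b) shows that the restriction on the
output is essential for relativizing proofs. The paper~\cite{BD26a} also
announces an ``oracle-output barrier'' in a companion report. We have not seen
that report and use nothing from it.

Oracles that separate amounts of limited nondeterminism were built by Beigel and
Goldsmith~\cite{BG98}, and a layered oracle for membership comparability appears
in~\cite{BD26c}. Guessing the advice and running on many instances is a known way
to handle nonuniformity~\cite{Aar05,CGLQ20}. Learning heavy queries goes back to
Impagliazzo and Rudich~\cite{IR89}, and the translation of the hierarchy into
constant-depth circuits is due to Furst, Saxe, and Sipser~\cite{FSS84}. Our
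contribution is the two isolation oracles, the exact agreement between the first
oracle and the recursion, and the thinning lemma.

\end{document}
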